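\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\Str}{\mathcal{S}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tf}{\mathfrak{t}}

\begin{document}
\title{Parallel Vector Fields and the Singular Strata of K\"ahler Metric Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hallgren and Jian that the singular strata of a noncollapsed $\F$-limit of K\"ahler-Ricci flows satisfy $\Str^{2j}=\Str^{2j+1}$, and of its quantitative form. On a limit soliton, every parallel vector field of the regular part is the gradient of a Lipschitz function of Gaussian variance. Such functions pass to the approximating flows, where the heat equation turns them into almost-splitting maps.
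\end{abstract}

\section{Introduction}

Let $X$ be a noncollapsed Gromov-Hausdorff limit of manifolds with Ricci curvature bounded below. Cheeger and Colding \cite{CC} stratified the singular set of $X$ according to the number of lines split off by its tangent cones. When the manifolds are K\"ahler, Cheeger, Colding and Tian \cite[Theorem 9.1]{CCT} showed that these lines come in pairs, so the odd strata contain no new points.

Bamler \cite{B1,B2,B3} developed the corresponding theory for Ricci flow. Let $(M_i^{2n},(g_{i,t})_{t\in(-T_i,0]},x_i)$ be closed pointed Ricci flows with $T_i\to T$ and Nash entropy $\N_{x_i,0}(1)\geq -Y$, which $\F$-converge to a metric flow $\X$ over $(-T,0]$. Then $\X$ has singular strata $\Str^k$, quantitative strata $\Str^{\epsilon,k}_{r_1,r_2}$, and weak quantitative strata $\widehat{\Str}^{\epsilon,k}_{r_1,r_2}$, all recalled in Section 2. Our purpose is to give a short proof of the following theorem of Hallgren and Jian \cite[Theorem 1.1]{HJ}.

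\begin{thm}\label{main1}
If the flows $(M_i,g_{i,t})$ are K\"ahler, then $\Str^{2j+1}=\Str^{2j}$ for $j=0,\dots,n-1$.
\end{thm}

The same argument proves the quantitative form.

\begin{thm}\label{main2}
Given $\epsilon\in(0,1)$ and $Y<\infty$, there is $\delta=\delta(n,\epsilon,Y)\in(0,\epsilon]$ with the following property. Let $\X$ and $j$ be as in Theorem \ref{main1}, let $0\leq r_1<r_2$, and let $x\in\X$ satisfy $\tf(x)-\delta^{-1}r_2^2>-T$.
\begin{itemize}
\item[$(i)$] If $x\in\Str^{\epsilon,2j+1}_{r_1,r_2}$, then $x\in\Str^{\delta,2j}_{r_1,r_2}$.
\item[$(ii)$] If $x\in\widehat{\Str}^{\epsilon,2j+1}_{r_1,r_2}$ and $\N_x(r_2^2)\geq -Y$, then $x\in\widehat{\Str}^{\delta,2j}_{r_1,r_2}$.
\end{itemize}
\end{thm}

This is \cite[Theorem 1.2]{HJ}, with two conditions that are tacit there written out. The condition on $\tf(x)$ is part of the definition of the $\delta$-strata. The entropy bound in $(ii)$ replaces the restriction in \cite{HJ} to a parabolic neighborhood of the base point. That restriction serves only to supply such a bound, through \cite[Corollary 5.11]{B1}, and it does so for $r_2$ in a bounded range. Neither the argument of \cite{HJ} nor ours treats the weak strata at scales where the entropy is uncontrolled. The isometric actions constructed in \cite[Section 6]{HJ} are a separate result, which we do not discuss.

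The starting point of \cite{HJ} is a computation on a smooth shrinking K\"ahler-Ricci soliton: if $y$ is the coordinate of a Euclidean factor, then $2\langle\nabla f,J\nabla y\rangle$ is the coordinate of another. In \cite{HJ} this is carried out on the approximating flows, where the soliton equation holds only approximately. That requires a parabolic regularization of $f$, a series of weighted Hessian estimates, and a separate construction of splitting maps from heat kernels at nearby points.

We use the same function on the limit, where the soliton equation is exact. The obstacle there is that the regular part is incomplete, so a parallel vector field does not obviously produce a splitting. We get around this by computing a variance, in the following steps.
\begin{itemize}
\item If $V$ is a parallel unit vector field on the regular part at time $-\tau$, then $2\tau\langle\nabla f,V\rangle$ is $1$-Lipschitz. One integration by parts shows that its variance is $2\tau$.
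\item A $1$-Lipschitz function can be moved to the approximating flows using Wasserstein convergence alone. Its heat flow $u$ has $|\nabla u|\leq1$, and the value of the variance forces $|\nabla u|\to1$ in $L^1$.
\item Almost-splitting is therefore measured by the dimension of the space of parallel vector fields on the limit. In the K\"ahler case this is a complex vector space.
\end{itemize}

The variance identity in the second step is the one behind the Poincar\'e inequality of Hein and Naber \cite{HN}. That extremals of such inequalities lead to splitting is a known principle; see \cite{CZ,CM}, and \cite{NS} for Lipschitz functions of maximal variance. Closest to our setting, Fang and Li relate eigenvalues to almost-splitting on Ricci flows and study limit spaces of K\"ahler-Ricci flows \cite[Appendix C and Section 11]{FL}. Jian and Song \cite[Section 3]{JS} split singular K\"ahler shrinkers by means of the drift Laplacian. What shortens the present proof is the Lipschitz bound, which gives the defect $1-|\nabla u|^2$ a sign. As a result we need neither spectral theory nor integral Hessian estimates.

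Section 2 collects the definitions and the results of Bamler that we use, none of which involves a complex structure. Section 3 relates parallel vector fields to almost-splitting maps. Section 4 proves Theorems \ref{main1} and \ref{main2}.

\section{Preliminaries and Notation}

All smooth flows are closed, connected and of real dimension $m$; in the K\"ahler case $m=2n$. We write $\square=\partial_t-\Delta$ and $\tau=-t$. A \emph{pointed flow} $\M=(M,(g_t),x)$ carries the conjugate heat kernel measures $d\nu_t=(4\pi\tau)^{-m/2}e^{-f}dg_t$ based at $(x,0)$. Its Nash entropy is $\N(\tau)=\int f\,d\nu_{-\tau}-\frac m2$. We use the standard identities
\begin{equation}\label{basic}
\frac{d}{dt}\int h\,d\nu_t=\int\square h\,d\nu_t,\qquad \square R=2|Rc|^2,\qquad \square|\nabla u|^2=-2|\nabla^2u|^2\ \text{ if }\square u=0.
\end{equation}
On a flow over $(-T,0]$ we also have
\begin{equation}\label{scalar}
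R\geq-\frac{m}{2(t+T)},\qquad \int\left(R+|\nabla f|^2\right)d\nu_t\leq\frac{m}{2\tau}.
\end{equation}
The first is the maximum principle, and the second says that $\N$ is nonincreasing \cite[Section 5]{B1}.

\begin{defn}[{\cite[Section 5]{B3}}]\label{almost}
Let $\epsilon\in(0,1)$ and $I=[-\epsilon^{-1},-\epsilon]$. A pointed flow defined on $[-\epsilon^{-1},0]$ is called:
\begin{itemize}
\item \emph{$\epsilon$-selfsimilar} if $R\geq-\epsilon$ on $M\times I$, and
\[
\int_I\!\int\tau\Big|Rc+\nabla^2f-\frac{g}{2\tau}\Big|^2d\nu_tdt\leq\epsilon,\qquad
\sup_{t\in I}\int\big|\tau(R+2\Delta f-|\nabla f|^2)+f-m-\N(1)\big|d\nu_t\leq\epsilon;
\]
\item \emph{$\epsilon$-static} if $R\geq-\epsilon$ on $M\times I$, $\ \sup_{t\in I}\int R\,d\nu_t\leq\epsilon$, and $\int_I\int|Rc|^2d\nu_tdt\leq\epsilon$;
\item \emph{$(k,\epsilon)$-split} if there are functions $y_1,\dots,y_k$ on $M\times I$ with
\[
\square y_a=0,\qquad \int y_a\,d\nu_t=0,\qquad \int_I\!\int\big|\langle\nabla y_a,\nabla y_b\rangle-\delta_{ab}\big|\,d\nu_tdt\leq\epsilon.
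\]
\end{itemize}
It is \emph{of type $(k,\epsilon)$} if it is $\epsilon$-selfsimilar, and is either $(k,\epsilon)$-split or both $\epsilon$-static and $(k-2,\epsilon)$-split.
\end{defn}

These are Bamler's notions at scale $1$, with splitting in his strong sense. Throughout, $k-2$ is read as $0$ when $k=1$, so that the strata below are nested. Type $(k,\epsilon)$ implies type $(k',\epsilon')$ for $k'\leq k$ and $\epsilon'\geq\epsilon$.

We refer to \cite{B2} for metric flows, metric solitons, static cones and the $\F$-distance. The next statement combines \cite[Lemma 6.7, Theorems 6.40, 6.45, 7.6, 9.31]{B2}, \cite[Theorems 2.4, 2.5, 2.10]{B3} and \cite[Corollary 5.11]{B1}.

\begin{thm}[Bamler]\label{compact}
Let $\M_i$ be pointed flows over $(-T_i,0]$, with $T_i\to T$ and $\N_i(1)$ bounded below. A subsequence $\F$-converges on compact time intervals to a future-continuous metric flow pair $(\X,(\mu_t))$ of full support, unique up to isometry, which we call a \emph{noncollapsed limit}. It has the following properties.
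\begin{itemize}
\item[$(a)$] Each $\mu_t$ has finite second moment. Along a further subsequence, for almost every $t$, the spaces $(M_i,d_{g_{i,t}})$ and $(\X_t,d_t)$ embed isometrically in one metric space, in which $d_{W_1}(\nu^i_t,\mu_t)\to0$.
\item[$(b)$] The regular part $\Reg\subseteq\X_{<0}$ is a Ricci flow spacetime that depends only on $\X$. Each $\X_t$, $t<0$, is the metric completion of the connected manifold $(\Reg_t,g_t)$. The measure $\mu_t$ is carried by $\Reg_t$, where $d\mu_t=(4\pi\tau)^{-m/2}e^{-f}dg_t$. After pulling back by time-preserving embeddings of an exhaustion of $\Reg$, the metrics, time vector fields and potentials of $\M_i$ converge in $C^\infty_{loc}(\Reg)$.
\item[$(c)$] $\N_i(\tau)\to\N(\tau):=\int f\,d\mu_{-\tau}-\frac m2$.
\item[$(d)$] For $x\in\X$ and $r>0$, let $\X^{x,r}$ be the past of $x$, equipped with the conjugate heat kernel at $x$, shifted so that $\tf(x)=0$ and parabolically rescaled by $r^{-1}$. Then $\X^{x,r}$ is the $\F$-limit of shifted and rescaled copies of the $\M_i$ with new base points. Their entropies converge to $\N_x(r^2\tau)$, which is finite and nonincreasing in $\tau$.
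\end{itemize}
\end{thm}

\begin{thm}[{\cite[Proposition 7.1, Theorem 2.18]{B3}}]\label{soliton}
Suppose $T=\infty$ in Theorem \ref{compact}. Then $\N(\tau)$ is a constant $W$ if and only if, for every $\epsilon$, the flow $\M_i$ is $\epsilon$-selfsimilar for large $i$. In that case we call $\X$ a \emph{limit soliton}. On $\Reg$ we then have
\begin{equation}\label{soleq}
Rc+\nabla^2f=\frac{1}{2\tau}g,\qquad \tau(R+|\nabla f|^2)=f-W,\qquad R\geq0.
\end{equation}
The time slices are homothetic, locally compact length spaces. Locally uniformly, their balls of radius $s\leq 1$ have volume at most $Cs^m$. The set $\Sigma_t:=\X_t\setminus\Reg_t$ has Minkowski dimension at most $m-4$.
\end{thm}

We need only the following weak consequence of the dimension bound. For each bounded $B\subseteq\X_t$,
\begin{equation}\label{tube}
\operatorname{Vol}\{x\in B\cap\Reg_t:d_t(x,\Sigma_t)\leq s\}=O(s^2)\qquad\text{as }s\to0.
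\end{equation}

A limit soliton $\Y$ is a \emph{$k$-model} if $\Y_{<0}\cong\Y'\times\R^l$, where either $l=k$ and $\Y'$ is a metric soliton, or $l=k-2$ and $\Y'$ is a static cone with Ricci-flat regular part. The splitting must identify $\Reg$ with $\Reg'\times\R^l$ as Ricci flow spacetimes. It must also identify $\mu_t$ with the product of the Gaussian and the measure of $\Y'$, which for a cone is the conjugate heat kernel at the vertex. It follows that $f=f'+|x|^2/4\tau$ for a soliton potential $f'$ on $\Reg'$.

We say that two flows are \emph{$\epsilon$-close} if their $\F$-distance over $[-\epsilon^{-1},0]$ is less than $\epsilon$, and their Nash entropies at $\tau=1$ differ by less than $\epsilon$.

\begin{defn}[{\cite[Section 2]{HJ}, after \cite{B3}}]\label{strata}
Let $\X$ be a noncollapsed limit over $(-T,0]$, and suppose $\tf(x)-\epsilon^{-1}r^2>-T$.
\begin{itemize}
\item The point $x$ is \emph{$(k,\epsilon,r)$-symmetric} if $\X^{x,r}$ is $\epsilon$-close to a $k$-model with entropy $W\in[-Y,0]$.
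\item It is \emph{weakly $(k,\epsilon,r)$-symmetric} if $\X^{x,r}$ is $\epsilon$-close to a pointed flow of type $(k,\epsilon)$. Here the entropies may also differ by exactly $\epsilon$.
\end{itemize}
The set $\Str^{\epsilon,k}_{r_1,r_2}$ consists of the points $x$ with $\tf(x)-\epsilon^{-1}r_2^2>-T$ that are not $(k+1,\epsilon,r)$-symmetric for any $r\in(r_1,r_2)$. The set $\widehat{\Str}^{\epsilon,k}_{r_1,r_2}$ is defined in the same way using weak symmetry. Finally, $\Str^k:=\bigcup_{\epsilon\in(0,1)}\widehat{\Str}^{\epsilon,k}_{0,\epsilon}$.
\end{defn}

The comparison flows in this definition need not be K\"ahler, even when $\X$ is a limit of K\"ahler flows. The last result we quote is invoked only for Theorem \ref{main2}$(i)$ and Remark \ref{tangent}.

\begin{thm}[{\cite[Theorems 15.50, 15.69, 15.80]{B3}}]\label{model}
Suppose $T=\infty$ in Theorem \ref{compact}, and that for every $\epsilon$ the flow $\M_i$ is of type $(k,\epsilon)$ for large $i$. Then $\X$ is a $k$-model.
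\end{thm}

\section{Parallel Vector Fields and Almost-Splitting Maps}

This section shows that the type of the approximating flows can be read off from the regular part of the limit. No complex structure is involved. We start with an elementary lemma, which detects almost-splitting on a single time slice.

\begin{lem}\label{variance}
Let $\M_i$ be pointed flows defined on $[-\theta,0]$. Suppose that the slices $(M_i,d_{g_{i,-\theta}})$ and a metric space $X$ are isometrically embedded in a metric space $Z$, and that $\rho_i:=d^Z_{W_1}(\nu^i_{-\theta},\mu)\to0$ for a probability measure $\mu$ on $X$. Suppose there is a $1$-Lipschitz map $z:X\to\R^k$ with
\[
\int z_a\,d\mu=0,\qquad\int z_az_b\,d\mu=2\theta\,\delta_{ab}.
\]
If $\epsilon^{-1}<\theta$, then $\M_i$ is $(k,\epsilon)$-split for large $i$.
\end{lem}

\begin{proof}
Choose $L_i\to\infty$ with $L_i\rho_i\to0$. For a unit vector $e\in\R^k$, extend $\langle z,e\rangle$ to a $1$-Lipschitz function on $Z$ \cite{McS}. Truncate the extension at $\pm L_i$ and call the result $z^i_e$. Then $z_e^i$ is $1$-Lipschitz and $z^i_ez^i_{e'}$ is $2L_i$-Lipschitz. Replacing $\nu^i_{-\theta}$ by $\mu$ therefore changes their integrals by at most $\rho_i$ and $2L_i\rho_i$. By dominated convergence,
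\[
\int z^i_e\,d\nu^i_{-\theta}\to0,\qquad\int z^i_ez^i_{e'}\,d\nu^i_{-\theta}\to2\theta\langle e,e'\rangle .
\]

Let $u_e=u_e^i$ solve the heat equation on $M_i\times[-\theta,0]$ with initial data $z^i_e-\int z^i_e\,d\nu^i_{-\theta}$. By (\ref{basic}) we have $\int u_e\,d\nu^i_t=0$ for all $t$, and in particular $u_e(x_i,0)=0$. The maximum principle gives $|\nabla u_e|\leq1$. Integrating $\square(u_eu_{e'})=-2\langle\nabla u_e,\nabla u_{e'}\rangle$ from time $-\theta$ to time $0$ yields
\begin{equation}\label{key}
\int_{-\theta}^0\int\langle\nabla u_e,\nabla u_{e'}\rangle\,d\nu^i_tdt=\frac12\int u_eu_{e'}\,d\nu^i_{-\theta}\longrightarrow\theta\langle e,e'\rangle .
\end{equation}

Below, norms refer to the measure $d\nu^i_tdt$ on $M_i\times(-\theta,0)$, which has mass $\theta$. Taking $e'=e$ in (\ref{key}), we see that the nonnegative function $1-|\nabla u_e|^2$ has integral tending to zero. Thus
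\begin{equation}\label{unit}
|\nabla u_e|^2\to1\quad\text{in }L^1,\text{ for each unit vector }e.
\end{equation}
Set $y_a:=u_{e_a}$, where $(e_a)$ is the standard basis. For $a\neq b$, let $e=(e_a+e_b)/\sqrt2$. Expanding the square and using (\ref{key}) gives
\[
\big\|\nabla y_a+\nabla y_b-\sqrt2\,\nabla u_e\big\|_{L^2}^2\longrightarrow\theta\,\big|e_a+e_b-\sqrt2\,e\big|^2=0.
\]
All these gradients are bounded, so (\ref{unit}) gives $|\nabla y_a+\nabla y_b|^2\to2$ in $L^1$. Applying (\ref{unit}) to $y_a$ and $y_b$, we conclude that $\langle\nabla y_a,\nabla y_b\rangle\to0$ in $L^1$. Hence $y_1,\dots,y_k$ satisfy Definition \ref{almost} for large $i$.
\end{proof}

Next we produce such maps $z$ on a limit soliton. Let $\mathcal{P}_t$ be the space of parallel vector fields on $(\Reg_t,g_t)$. Since $\Reg_t$ is connected, $\mathcal{P}_t$ is a finite-dimensional Euclidean space under the pointwise inner product. Its dimension does not depend on $t$, because the slices are homothetic.

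\begin{lem}\label{parallel}
Let $\Y$ be a limit soliton and $t=-\tau<0$. For $V\in\mathcal{P}_t$, the function $z_V:=2\tau\langle\nabla f,V\rangle$ extends to a $|V|$-Lipschitz function on $\Y_t$. For all $V,V'\in\mathcal{P}_t$,
\[
\int z_V\,d\mu_t=0,\qquad\int z_Vz_{V'}\,d\mu_t=2\tau\langle V,V'\rangle .
\]
\end{lem}

\begin{proof}
A parallel vector field satisfies $Rc(V)=0$, so (\ref{soleq}) gives
\[
\nabla z_V=2\tau\nabla^2f(V)=V.
\]
As $\Y_t$ is the completion of $\Reg_t$, the first claim follows. The two integrals are the cases $h=1$ and $h=z_{V'}$ of the identity
\begin{equation}\label{ibp}
\int h\,z_V\,d\mu_t=2\tau\int\langle\nabla h,V\rangle\,d\mu_t,
\end{equation}
which we now verify for every Lipschitz function $h$ on $\Y_t$.

If $h$ has compact support in $\Reg_t$, then (\ref{ibp}) is the divergence theorem for $he^{-f}V$.

If $h$ has bounded support, apply that case to $\eta_sh$, where $\eta_s=\min\{1,(s^{-1}d_t(\cdot,\Sigma_t)-1)_+\}$. The support of $\eta_sh$ is compact because $\Y_t$ is a complete, locally compact length space. We have $f\geq W$ by (\ref{soleq}), so (\ref{tube}) bounds the term containing $\nabla\eta_s$ by $Cs^{-1}s^2$. Let $s\to0$.

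For general $h$, apply the last case to $\chi_Lh$, where $\chi_L=\min\{1,(2-L^{-1}d_t(o,\cdot))_+\}$ and $o\in\Y_t$. Lipschitz functions lie in $L^2(\mu_t)$ by Theorem \ref{compact}$(a)$, and $|\nabla\chi_L|\leq L^{-1}$. Letting $L\to\infty$ gives (\ref{ibp}).
\end{proof}

For a limit soliton $\Y$, define
\[
\sigma(\Y):=\begin{cases}\dim\mathcal{P}_t+2&\text{if }Rc\equiv0\text{ on }\Reg,\\ \dim\mathcal{P}_t&\text{otherwise.}\end{cases}
\]

\begin{prop}\label{criterion}
Let $\Y$ be the noncollapsed limit of pointed flows $\M_i$ with $T_i\to\infty$. The following are equivalent:
\begin{itemize}
\item[$(a)$] for every $\epsilon\in(0,1)$, the flow $\M_i$ is of type $(k,\epsilon)$ for large $i$;
\item[$(b)$] $\Y$ is a limit soliton and $\sigma(\Y)\geq k$.
\end{itemize}
\end{prop}

\begin{proof}
Assume $(a)$. Then $\Y$ is a limit soliton by Theorem \ref{soliton}. Along a subsequence, there are $\epsilon_i\to0$ such that $\M_i$ is $(l,\epsilon_i)$-split, where either $l=k$, or $l=k-2$ and $\M_i$ is also $\epsilon_i$-static. In the second case, smooth convergence gives $Rc\equiv0$ on $\Reg$.

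Let $y^i_1,\dots,y^i_l$ be the splitting functions. The forms $dy^i_a$ solve the Hodge heat equation, and their pullbacks are bounded in $L^2_{loc}(\Reg)$. By interior parabolic estimates, the gradients $\nabla y^i_a$ subconverge in $C^\infty_{loc}(\Reg)$ to vector fields $V_a$. These satisfy $\langle V_a,V_b\rangle=\delta_{ab}$. The last identity of (\ref{basic}) passes to the limit and gives $2|\nabla V_a|^2=-\square|V_a|^2=0$. So $\dim\mathcal{P}_t\geq l$, which proves $(b)$.

Assume $(b)$, fix $\epsilon$, and let $l=\dim\mathcal{P}_t$. It is enough to prove that every subsequence contains a flow of type $(k,\epsilon)$, so we may pass to subsequences freely. By Theorem \ref{soliton}, $\M_i$ is $\epsilon$-selfsimilar for large $i$.

Choose $\theta>\epsilon^{-1}$ such that Theorem \ref{compact}$(a)$ holds at time $-\theta$. Let $V_1,\dots,V_l$ be an orthonormal basis of $\mathcal{P}_{-\theta}$, and put $z=(z_{V_1},\dots,z_{V_l})$. For a unit vector $e$, we have $\langle z,e\rangle=z_V$ with $V=\sum e_aV_a$ of unit length. By Lemma \ref{parallel}, $z$ is therefore $1$-Lipschitz and satisfies the hypotheses of Lemma \ref{variance}. Hence $\M_i$ is $(l,\epsilon)$-split for large $i$.

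It remains to show that $\M_i$ is $\epsilon$-static for large $i$ when $Rc\equiv0$ (compare \cite[Claim 22.7]{B3}). In this case, Fatou's lemma and (\ref{soleq}) give
\[
\liminf_{i\to\infty}\int|\nabla f_i|^2d\nu^i_t\geq\int|\nabla f|^2d\mu_t=\frac1\tau\int(f-W)\,d\mu_t=\frac{m}{2\tau}.
\]
By (\ref{scalar}), we obtain $\int R\,d\nu^i_{-\epsilon}\leq o(1)$, and also $R\geq-o(1)$ on $M_i\times[-\epsilon^{-1},0]$. Since
\[
\frac{d}{dt}\int R\,d\nu^i_t=2\int|Rc|^2d\nu^i_t\geq0,
\]
both integral conditions in the definition of $\epsilon$-static follow.
\end{proof}

As a first consequence, symmetry implies weak symmetry with no loss in the constants. A version with loss is proved in \cite[Section 3]{HJ}.

\begin{cor}\label{weak}
A $(k,\epsilon,r)$-symmetric point is weakly $(k,\epsilon,r)$-symmetric.
\end{cor}

\begin{proof}
Let $\X^{x,r}$ be $\epsilon$-close to a $k$-model $\Y$, and let $\M_i\to\Y$ be its approximating flows. The coordinate fields of the Euclidean factor are parallel, so $\sigma(\Y)\geq k$. By Proposition \ref{criterion}, $\M_i$ is of type $(k,\epsilon)$ for large $i$. Closeness is defined by strict inequalities, and the entropies converge, so $\M_i$ is also $\epsilon$-close to $\X^{x,r}$ for large $i$.
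\end{proof}

\section{Splitting in Pairs for Limits of K\"ahler-Ricci Flows}

The K\"ahler condition enters only through the following observation.

\begin{lem}\label{even}
If a limit soliton $\Y$ is a noncollapsed limit of K\"ahler-Ricci flows, then $\sigma(\Y)$ is even.
\end{lem}

\begin{proof}
The complex structures of the approximating flows are parallel and orthogonal. By Theorem \ref{compact}$(b)$ and the Arzel\`a-Ascoli theorem, they subconverge on $\Reg_{-1}$ to a parallel endomorphism $J$ with $J^2=-1$. Then $J$ makes $\mathcal{P}_{-1}$ a complex vector space.
\end{proof}

A compactness argument turns this into a statement at a single scale.

\begin{prop}\label{improve}
Given $\epsilon\in(0,1)$ and $Y<\infty$, there is $\delta=\delta(n,\epsilon,Y)\in(0,\epsilon]$ with the following property. Let $\X$ be a noncollapsed limit of K\"ahler-Ricci flows of complex dimension $n$, let $x\in\X$ and $r>0$, and let $k\leq 2n-1$ be odd.
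\begin{itemize}
\item[$(i)$] If $x$ is $(k,\delta,r)$-symmetric, then it is $(k+1,\epsilon,r)$-symmetric.
\item[$(ii)$] If $x$ is weakly $(k,\delta,r)$-symmetric and $\N_x(r^2)\geq-Y$, then it is weakly $(k+1,\epsilon,r)$-symmetric.
\end{itemize}
\end{prop}

\begin{proof}
If not, then for some odd $k$ one of $(i)$, $(ii)$ has counterexamples $(\X_i,p_i,r_i)$ with $\delta_i\to0$. Write $\mathcal{Z}_i:=\X_i^{p_i,r_i}$. There are pointed flows $\M_i$ of type $(k,\delta_i)$ that are $2\delta_i$-close to $\mathcal{Z}_i$. This holds by hypothesis in case $(ii)$, and by Corollary \ref{weak} in case $(i)$. By Theorem \ref{compact}$(d)$, there are also pointed K\"ahler-Ricci flows $\M_i'$ that are $\delta_i$-close to $\mathcal{Z}_i$.

For large $i$, all of these flows have $\N(1)\geq-Y-1$. After passing to a subsequence, $\M_i$ converges to a noncollapsed limit $\Y$ over $(-\infty,0]$. Then $\mathcal{Z}_i$ and $\M_i'$ converge to $\Y$ as well.

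Proposition \ref{criterion}, applied to $\M_i$, shows that $\Y$ is a limit soliton with $\sigma(\Y)\geq k$. Lemma \ref{even}, applied to $\M_i'$, improves this to $\sigma(\Y)\geq k+1$. By Proposition \ref{criterion} again, for every $\epsilon'$ the flow $\M_i$ is of type $(k+1,\epsilon')$ for large $i$. In case $(ii)$, taking $\epsilon'=\epsilon$ gives a contradiction.

In case $(i)$, Theorem \ref{model} shows that $\Y$ is a $(k+1)$-model. Its entropy is the limit of the entropies of the $k$-models close to $\mathcal{Z}_i$, so it lies in $[-Y,0]$. Since $\Y$ is $\epsilon$-close to $\mathcal{Z}_i$ for large $i$, we again have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Apply the contrapositive of Proposition \ref{improve}, with $k=2j+1$, at each $r\in(r_1,r_2)$. For part $(ii)$, note that $\N_x(r^2)\geq\N_x(r_2^2)\geq-Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
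Type $(2j+2,\epsilon)$ implies type $(2j+1,\epsilon)$, so $\Str^{2j}\subseteq\Str^{2j+1}$.

Conversely, let $x\in\widehat{\Str}^{\epsilon,2j+1}_{0,\epsilon}$ for some $\epsilon\in(0,1)$, so that $\tf(x)-\epsilon>-T$. Choose $Y'<\infty$ with $\N_x(\epsilon^2)\geq-Y'$, and let $\delta=\delta(n,\epsilon,Y')\leq\epsilon$ be given by Proposition \ref{improve}. For $r\in(0,\delta)$, we have $\N_x(r^2)\geq-Y'$, and $x$ is not weakly $(2j+2,\epsilon,r)$-symmetric. By Proposition \ref{improve}$(ii)$, $x$ is not weakly $(2j+1,\delta,r)$-symmetric. Since $\tf(x)-\delta>-T$, we conclude that $x\in\widehat{\Str}^{\delta,2j}_{0,\delta}\subseteq\Str^{2j}$.
\end{proof}

\begin{rem}\label{tangent}
Every tangent flow $\Y$ of $\X$ is a limit soliton approximated by rescalings of the original K\"ahler flows; see \cite[Addendum 2.7, Theorem 2.11]{B3}. By Proposition \ref{criterion} and Theorem \ref{model}, the largest $k$ for which $\Y$ is a $k$-model is $\sigma(\Y)$, which is even. So Theorem \ref{main1} also holds when the strata are defined directly in terms of tangent flows.
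\end{rem}

\end{document}
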